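\documentclass[a4paper,11pt]{amsart}
\usepackage[cm]{fullpage}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Tube}{Tube}

\title{Period integrals of hypersurfaces for arbitrary regular subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

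\begin{document}

\begin{abstract}
We consider a degenerating family of hypersurfaces of dimension $d\ge1$ in a toric variety whose initial forms are non-degenerate. The subdivision of the Newton polytope dual to the tropicalization is arbitrary, and its cells need not be simplices. We compute the periods of Poincar\'e residues over all integral cycles as convergent series whose coefficients are Mellin transforms of the initial forms. The principal part of a period is a sum of volumes of bounded tropical cells, weighted by local constants which take the place of the gamma class. As a corollary, we describe the limit Hodge filtration and the monodromy in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Abouzaid--Ganatra--Iritani--Sheridan \cite{AGIS} used tropical geometry to extract the gamma class of the mirror from a period of a toric Calabi--Yau hypersurface. Yamamoto \cite{Y1} extended the computation to hypersurfaces that need not be Calabi--Yau and to forms with poles of any order, the cycles being certain spheres and tori. In \cite{Y2} he treated lifts of tropical cycles, which are integral combinations of these spheres. Both of his papers require the valuations of the coefficients to induce a unimodular triangulation of the Newton polytope. For hypersurfaces in projective spaces, Asakura--Matsubara-Heo \cite{AM} dealt with all regular triangulations, and left open the case where the subdivision is not a triangulation. In that case the initial forms have moduli, and the gamma class formula no longer applies.

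In this article we compute the periods for an arbitrary subdivision, over all integral cycles, and to all orders in the parameter. We assume only that the initial forms are non-degenerate. Without this assumption, the asymptotics are not determined by the valuations and the leading coefficients (Remark~\ref{rm:sharp}).

\subsection{Main result}

Put $n=d+1\ge2$, and let $M$ be a lattice of rank $n$ with dual $N$. Let $f=\sum_{m\in A}k_mz^m$ be a Laurent polynomial whose coefficients are non-zero convergent Puiseux series, where $A\subset M$ is a finite set whose convex hull $\Delta$ has dimension $n$. For small $t>0$, we write the value of $k_m$ at $t$ as $c_m(t)t^{\lambda_m}$, where $\lambda_m$ is the valuation of $k_m$ and $c_m(t)\to c_m\in\bC^*$ as $t\to+0$. Let $f_t$ be the resulting complex polynomial. We fix a smooth projective toric variety $Y$ whose fan refines the normal fan of $\Delta$. Let $D\subset Y$ be the toric boundary and $Z_t\subset Y$ the closure of $\{f_t=0\}$.

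We identify $m\in A$ with $(m,1)\in L:=M\oplus\bZ$, and write $\deg$ for the last coordinate. Let $\cC\subset L_\bR$ be the cone spanned by $A$, and put $\Lambda:=L\cap\Int\cC$. A \emph{cell} is a non-empty set of the form $\tau=\{m\in A\mid u(m)=\lambda_m\}$, where $u$ is a linear function on $L_\bR$ with $u(m)\le\lambda_m$ for all $m\in A$. The convex hulls of the cells form the regular subdivision induced by $\lambda$, and $\dim\tau$ means the dimension of the convex hull. Let $\cC_\tau$ be the cone spanned by $\tau$, and let $L_\tau:=L\cap\bR\tau$. The polyhedron
\[
\nabla_\tau:=\{u\in L_\bR^\vee\mid u\le\lambda\text{ on }A,\ u=\lambda\text{ on }\tau\}
\]
is identified by $u\mapsto-u|_M$ with the tropical cell dual to $\tau$. We write $\vol$ for the volume normalized so that the lattice has covolume one. The letter $P$ always denotes a maximal cell, and $\lambda_P$ the unique point of $\nabla_P$. The function $\varphi:=\max_P\lambda_P$ on $\cC$ equals $\lambda_P$ exactly on $\cC_P$. For $\beta\in\cC\setminus\{0\}$, let $\tau(\beta)$ be the cell whose cone contains $\beta$ in its relative interior.

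Let $U\subset(\bC^*)^A$ be the set of all $c$ such that, for every cell $\tau$, the initial form $\sum_{m\in\tau}c_mz^m$ has no common zero with its partial derivatives in the torus. It is the non-vanishing locus of a non-zero Laurent polynomial, the product of the principal determinants of the maximal cells \cite[Chapter~10]{GKZ}. The following is assumed throughout.

\begin{condition}\label{cd}
The vector $c$ of leading coefficients lies in $U$.
\end{condition}

This is automatic when all cells are affinely independent, as in \cite{Y1,Y2}. It implies that $Z_t$ is smooth and transversal to $D$ for small $t$ (Lemma~\ref{lm:ode}).

For $\beta=(v,l)\in\Lambda$, that is, for $l\ge1$ and $v\in M\cap\Int(l\Delta)$, we set
\[
\omega_t^\beta:=(l-1)!\,t^{\varphi(\beta)}\frac{z^v}{f_t^{\,l}}\bigwedge_{i=1}^n\frac{dz_i}{z_i}.
\]
Up to scalars, these are the forms of \cite{Y1}. They are holomorphic on $Y\setminus Z_t$ \cite[Section~2]{Y1}, and so they can be integrated over classes in
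\[
\mathcal H_t:=H_n(Y\setminus Z_t,\,D\setminus Z_t;\bZ).
\]
The Poincar\'e residue $\Omega_t^\beta\in H^d(Z_t,\bC)$ satisfies $2\pi\ii\int_\delta\Omega_t^\beta=\int_{\Tube(\delta)}\omega_t^\beta$ for $\delta\in H_d(Z_t,\bZ)$.

Let $\xi$ be a path in $U$ from a point of $\bR_{>0}^A$ to $c$. We extend it to $c(t)$ by a short segment. The non-negative real locus $Q\subset Y$ is a relative cycle for every polynomial with positive coefficients. Transporting it along the path $(\xi_mt^{\lambda_m})_{m\in A}$ of coefficients gives a class $R_t^\xi\in\mathcal H_t$. For a cell $\tau$, we consider the Mellin transform
\begin{equation}\label{eq:gamma}
\Gamma_\tau(c;\beta):=\int_{\Hom(L_\tau,\bR_{>0})}\exp\Big(-\sum_{m\in\tau}c_mx^m\Big)x^\beta\,\frac{dx}{x},
\end{equation}
where $dx/x$ is the Haar measure given by the lattice. It converges if $c$ is positive and $\operatorname{Re}\beta$ is in the relative interior of $\cC_\tau$. Its continuation $\Gamma_\tau^\xi$ along $\xi$ is meromorphic in $\beta\in L_\tau\otimes\bC$ (Lemma~\ref{lm:mellin}). For $s\in L_\bC$, we set
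\begin{equation}\label{eq:series}
y^P_\beta(c,t,s):=t^{\varphi(\beta)-\lambda_P(\beta+s)}\sum_{k\in\bZ_{\ge0}^{A\setminus P}}\ \prod_{m\notin P}\frac{\big(-c_mt^{\lambda_m-\lambda_P(m)}\big)^{k_m}}{k_m!}\cdot\Gamma^\xi_P\Big(c;\beta+s+\sum_{m\notin P}k_mm\Big),
\end{equation}
where the terms are collected according to the power of $t$.

\begin{theorem}\label{th:1}
\begin{enumerate}
\item There are finitely many paths $\xi$ such that the classes $R_t^\xi$ generate $\mathcal H_t$ over $\bZ$ for all small $t>0$.
\item Fix $\xi$ and $\beta\in\Lambda$. For small $t>0$, the series \eqref{eq:series} converge to meromorphic functions of $s$ near $0$. Their sum is holomorphic at $s=0$, and
\[
\int_{R_t^\xi}\omega_t^\beta=\sum_Py_\beta^P\big(c(t),t,s\big)\Big|_{s=0}.
\]
\end{enumerate}
\end{theorem}

By (1), the tube over any $\delta\in H_d(Z_t,\bZ)$ is an integral combination of the $R_t^\xi$ in $\mathcal H_t$. Hence (2) gives every period $\int_\delta\Omega_t^\beta$. The principal part has the following tropical description. We fix an inner product on $L_\bR$.

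\begin{theorem}\label{th:2}
There is $\epsilon>0$ such that, as $t\to+0$,
\begin{align}
\int_{R_t^\xi}\omega_t^\beta
&=\sum_{P\supset\tau(\beta)}t^{-\lambda_P(s)}\,\Gamma_P^\xi(c;\beta+s)\Big|_{s=0}+O(t^\epsilon)\label{eq:vertex}\\
&=\sum_{\tau\supset\tau(\beta)}\mu^\xi_{\tau,\beta}\cdot\vol(\nabla_\tau)\,(-\log t)^{\dim\nabla_\tau}+O(t^\epsilon).\label{eq:local}
\end{align}
The constant $\mu^\xi_{\tau,\beta}$ is given by the recursion \eqref{eq:mu}. It depends only on $\beta$, the inner product, and the initial form of $\tau$ together with the path of its coefficients. For $\tau=\tau(\beta)$, it equals $\Gamma^\xi_{\tau}(c;\beta)$.
\end{theorem}

We now specialize to spheres. Let $w\in A\cap\Int\Delta$ be such that $\{w\}$ is a cell. Take $c^0\in U$ with $c^0_w<0$ and $c^0_m>0$ for $m\ne w$. For small $t$, the positive real locus of $\sum_mc^0_mt^{\lambda_m}z^m=0$ is a $d$-sphere. We orient it as the boundary of the region where the polynomial is negative. Its transport along a path $\xi$ in $U$ from $c^0$ to $c$ is denoted by $C_t^w\subset Z_t$. The spheres of \cite{Y1} are of this form.

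Let $\xi_\pm$ be a path in $U$ from a positive point to $c^0$ whose intermediate points satisfy $\pm\operatorname{Im}c_m>0$ for all $m$. Writing $\xi_\pm\xi$ for the concatenation, we put
\[
\Gamma^w_\tau:=\frac{\Gamma_\tau^{\xi_-\xi}-\Gamma_\tau^{\xi_+\xi}}{2\pi\ii},\qquad
\mu^w_{\tau,\beta}:=\frac{\mu_{\tau,\beta}^{\xi_-\xi}-\mu_{\tau,\beta}^{\xi_+\xi}}{2\pi\ii}.
\]
Let $Y_w$ be the toric variety of the polytope $\nabla_{\{w\}}$, which may have non-quotient singularities. Let $\omega^w$ be its ample class, and $V_\tau\subset Y_w$ the orbit closure corresponding to the face $\nabla_\tau$.

\begin{corollary}\label{cr:sphere}
The period $\int_{C_t^w}\Omega_t^\beta$ is given by the formulas of Theorems~\ref{th:1}(2) and~\ref{th:2} with $\Gamma^w_\tau,\mu^w_{\tau,\beta}$ in place of $\Gamma^\xi_\tau,\mu^\xi_{\tau,\beta}$. Only cells containing $w$ contribute. In particular,
\[
\int_{C_t^w}\Omega_t^\beta=\int_{Y_w}t^{-\omega^w}\cap\widehat\Gamma_{\beta,w}+O(t^\epsilon),\qquad
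\widehat\Gamma_{\beta,w}:=\sum_{\tau\supset\tau(\beta)\cup\{w\}}\mu^w_{\tau,\beta}\,[V_\tau]\in H_*(Y_w,\bC).
\]
\end{corollary}

For a unimodular triangulation this recovers \cite[Theorem~1.2]{Y1}, as we check in Section~\ref{sc:special}. In general the constants are not values of the gamma function and its derivatives. In Section~\ref{sc:ex}, a multiple polylogarithm of the leading coefficients appears.

\subsection{Limit Hodge structure}

Suppose that the $k_m$ are convergent Laurent series and that $\lambda_P(L)\subset\bZ$ for all $P$. Both can be arranged by a base change. Put $H:=\Hom(\mathcal H_t,\bC)$. By Theorems~\ref{th:1} and~\ref{th:2}, there is a unique $\Pi_\beta(T)\in H[T]$ such that
\[
\Pi_\beta(T)(R_t^\xi)=\sum_{\tau\supset\tau(\beta)}\mu^\xi_{\tau,\beta}\vol(\nabla_\tau)\,T^{\dim\nabla_\tau}\quad\text{for all }\xi.
\]

\begin{corollary}\label{cr:hodge}
The elements $\Pi_\beta(0)$ span $H$. The monodromy around $t=0$ is unipotent, and composing $\Pi_\beta(T)$ with the monodromy of $\mathcal H_t$ gives $\Pi_\beta(T-2\pi\ii)$. The limit Hodge filtration is
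\[
F^p_\infty H=\operatorname{span}\{\Pi_\beta(0)\mid\beta\in\Lambda,\ \deg\beta\le n+1-p\}.
\]
Its pull-back by the tube map is $F_\infty^{p-1}$ of the residual part of $H^d(Z_t,\bC)$, the span of the $\Omega_t^\beta$.
\end{corollary}

Thus the limiting periods are the sums $\sum_{P\supset\tau(\beta)}\mu^\xi_{P,\beta}$ of constants attached to tropical vertices. Under Condition~\ref{cd}, this describes them in the case left open in \cite{AM}. For curves with unimodular triangulations, the limit was computed in \cite[Corollary~1.4]{Y1}.

\subsection{Related work}

For reflexive polytopes, periods over the monodromy orbit of the positive real locus were related to $K$-theory by Iritani \cite{Iri}. Lee \cite{Lee} identifies the complex span of the periods for reflexive polytopes with star triangulations.

The continuation of \eqref{eq:gamma} is due to Nilsson--Passare \cite{NP} and Berkesch--Forsg\aa rd--Passare \cite{BFP}. For positive coefficients and the cycle $Q$, the series \eqref{eq:series} are those of the expansion by regions for Feynman integrals \cite{BS,SSS}, which P\~oldaru \cite{Pol} derives as an asymptotic expansion. Here we need convergence, complex coefficients and all cycles.

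Our differential equations are a rescaling of the better behaved GKZ system \cite{BHo}. Their reduction to finite rank follows Batyrev \cite{Bat} and uses the deformed semigroup rings of \cite{BM}; a similar deformation appears in \cite{Lee}. The recursion \eqref{eq:mu} is modelled on the local Euler--Maclaurin formula of Berline--Vergne \cite{BV}. The stratification in Section~\ref{sc:cycles} is suggested by the Morse theory of polygon spaces \cite{FS}.

\subsection{Organization of this article}

Section~\ref{sc:mellin} sets up the differential equations and the Mellin transforms. In Section~\ref{sc:cycles} we show that the classes $R_t^\xi$ generate, and we express the spheres in terms of them. Theorems~\ref{th:1} and~\ref{th:2} are proved in Sections~\ref{sc:pf1} and~\ref{sc:pf2}, the latter together with Corollary~\ref{cr:sphere}. Section~\ref{sc:special} treats triangulations and complete intersections, and Section~\ref{sc:ex} contains an example. Corollary~\ref{cr:hodge} is proved in Section~\ref{sc:hodge}.

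\section{Mellin transforms of initial forms}\label{sc:mellin}

From now on we also regard $c$ as a variable. Replacing $t$ by a root and $\lambda$ by the corresponding multiple, we may assume $\lambda\in\bZ^A$ and $\lambda_P(L)\subset\bZ$ for all $P$. We call $a\in(\bC^*)^A$ \emph{non-degenerate} if, for every face of $\Delta$, the corresponding part of $\sum_ma_mz^m$ has no common zero with its partial derivatives in the torus.

For $\alpha\in\cC\cap L$ and $m\in A$, put $\eta(\alpha,m):=\lambda_m+\varphi(\alpha)-\varphi(\alpha+m)$. If $\alpha+m\in\cC_P$, then
\[
\eta(\alpha,m)=\big(\lambda_m-\lambda_P(m)\big)+\big(\varphi(\alpha)-\lambda_P(\alpha)\big).
\]
Hence $\eta(\alpha,m)\in\bZ_{\ge0}$, and it vanishes if and only if $\alpha\in\cC_P$ and $m\in P$ for some $P$. With the convention $\tau(0)=\emptyset$, it follows that
\begin{equation}\label{eq:up}
\eta(\alpha,m)=0\ \text{ and }\ m\notin\tau(\alpha)\quad\Longrightarrow\quad\dim\tau(\alpha+m)>\dim\tau(\alpha).
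\end{equation}

Let $I(a;\beta)$ be the integral \eqref{eq:gamma} with $(\tau,c)$ replaced by $(A,a)$. Integrating out the last variable gives
\begin{equation}\label{eq:euler}
I(a;(v,l))=\Gamma(l)\int_Q\frac{z^v}{(\sum_ma_mz^m)^l}\bigwedge_i\frac{dz_i}{z_i}.
\end{equation}
Differentiation and integration by parts give, for every linear function $\nu$,
\begin{equation}\label{eq:cont}
\partial_{a_m}I(a;\beta)=-I(a;\beta+m),\qquad\nu(\beta)I(a;\beta)=\sum_m\nu(m)a_mI(a;\beta+m).
\end{equation}
Each $\Gamma_\tau$ satisfies the same relations with $m\in\tau$. By \eqref{eq:cont}, the functions $y_\alpha=t^{\varphi(\alpha)}I(ct^\lambda;\alpha+s)$, $\alpha\in\Lambda$, satisfy
\begin{align}
\nu(\alpha+s)\,y_\alpha&=\sum_m\nu(m)c_mt^{\eta(\alpha,m)}y_{\alpha+m},\label{eq:a}\\
\partial_{c_m}y_\alpha&=-t^{\eta(\alpha,m)}y_{\alpha+m},\qquad
t\partial_ty_\alpha=\varphi(\alpha)y_\alpha-\sum_m\lambda_mc_mt^{\eta(\alpha,m)}y_{\alpha+m}.\label{eq:b}
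\end{align}
Any family $(y_\alpha)_{\alpha\in\Lambda}$ of functions or formal series satisfying these equations is called a \emph{solution}. Adding \eqref{eq:a} with $\nu=\lambda_P$ to the last equation, we get
\begin{equation}\label{eq:c}
\big(t\partial_t+\lambda_P(s)\big)y_\alpha=-\sum_{m\notin P}\big(\lambda_m-\lambda_P(m)\big)c_mt^{\eta(\alpha,m)}y_{\alpha+m}\qquad(\alpha\in\Lambda\cap\cC_P).
\end{equation}

For $\Lambda'=\Lambda$ or $\cC\cap L$, let $\cM(\Lambda')$ be the graded vector space with basis $\{e_\alpha\}_{\alpha\in\Lambda'}$. We define operators of degree one by $X_\nu e_\alpha:=\sum_m\nu(m)c_mt^{\eta(\alpha,m)}e_{\alpha+m}$.

\begin{lemma}\label{lm:finite}
If $c\in U$ and $t=0$, then $\sum_\nu X_\nu\cM(\Lambda')$ contains all homogeneous elements of degree greater than $n+1$.
\end{lemma}

\begin{proof}
By \eqref{eq:up}, the $X_\nu$ preserve the filtration by $\dim\tau(\alpha)$, so it suffices to treat the graded pieces. Apart from $\bC e_0$, these are sums of modules $\bC[\Int\cC_\tau\cap L]$, where $\Int$ denotes the relative interior. On such a module $X_\nu$ is multiplication by $\sum_{m\in\tau}\nu(m)c_mx^m$. Since $c\in U$, these elements have no common zero on $\operatorname{Spec}\bC[\cC_\tau\cap L]$ other than the vertex. They therefore span a linear system of parameters. The module is Cohen--Macaulay of dimension $\dim\tau+1$ \cite[Theorem~6.3.5]{BH}. Hence the Hilbert series of the quotient is the numerator of the Ehrhart series of the interior of the cell, a polynomial of degree $\dim\tau+1\le n+1$.
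\end{proof}

\begin{lemma}\label{lm:ode}
Let $c^0\in U$ and $l\ge n+1$. The following hold on a neighborhood of $(c^0,0)$ in $U\times\bC$.
\begin{enumerate}
\item If $t\ne0$, then $ct^\lambda$ is non-degenerate.
\item For every solution, the vector $\by=(y_\alpha)_{\deg\alpha\le l}$ satisfies $t\partial_t\by=B\by$ and $\partial_{c_m}\by=B_m\by$. Here $B,B_m$ are matrices independent of the solution, whose entries are polynomial in $s$, and rational and regular in $(c,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:finite}, the $X_\nu$ jointly map the part of degree $l$ onto the part of degree $l+1$ at $(c^0,0)$, and hence nearby. For $t\ne0$, the substitution $e_\alpha=t^{\varphi(\alpha)}x^\alpha$ turns $X_\nu$ into multiplication by $\sum_m\nu(m)c_mt^{\lambda_m}x^m$. Taking $\Lambda'=\cC\cap L$, we see that these elements generate an ideal containing every $x^{(l+1)m}$, $m\in A$. They thus have no common zero on any torus orbit other than the vertex, which is (1).

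Now take $\Lambda'=\Lambda$. Inverting a maximal minor in \eqref{eq:a}, we express the $y_\alpha$ of degree $l+1$ in terms of those of degree $l$. Substitution into \eqref{eq:b} gives (2).
\end{proof}

Since the matrices are rational, the equations in (2) remain valid under analytic continuation of a solution.

For a facet $G$ of $\cC_\tau$, let $\ell_G$ be the primitive integral linear function on $L_\tau$ that vanishes on $G$ and is non-negative on $\tau$. When $\dim\tau\ge1$, we also write $G$ for the corresponding cell. The next lemma is essentially contained in \cite{NP,BFP}.

\begin{lemma}\label{lm:mellin}
The function $\Gamma_\tau(c;\beta)/\prod_G\Gamma(\ell_G(\beta))$ continues along every path $\xi$ to a function that is holomorphic in $c$ and entire in $\beta$. The continuation $\Gamma_\tau^\xi$ satisfies \eqref{eq:cont}. If $\dim\tau\ge1$, then
\begin{equation}\label{eq:res}
\ell_G(\beta)\,\Gamma^\xi_\tau(c;\beta)\big|_{\ell_G(\beta)=0}=\Gamma_G^\xi(c;\beta).
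\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lm:ode}(2) with $(A,L,\lambda)$ replaced by $(\tau,L_\tau,0)$ to the solution $y_\alpha=\Gamma_\tau(c;\alpha+s)$, where $\operatorname{Re}s\in\Int\cC_\tau$. The system is linear, so the solution continues along $\xi$, holomorphically in $s$. This continues $\Gamma_\tau$ for $\operatorname{Re}\beta$ in a translate of $\Int\cC_\tau$, and \eqref{eq:cont} persists. In particular,
\begin{equation}\label{eq:rec}
\ell_G(\beta)\Gamma_\tau(c;\beta)=\sum_{m\in\tau,\ \ell_G(m)\ge1}\ell_G(m)c_m\Gamma_\tau(c;\beta+m).
\end{equation}
This expresses the quotient in the statement at $\beta$ as a combination, with polynomial coefficients, of its values at the points $\beta+m$. It lowers by one the bound on $\operatorname{Re}\ell_G$ in the domain of holomorphy. Repeating this for all $G$ gives an entire function.

It suffices to check \eqref{eq:res} for positive $c$ and for $\beta\in L_G\otimes\bC$ with $\operatorname{Re}\beta\in\Int\cC_G$. Put $F=\sum_{m\in\tau}c_mx^m$, and let $r$ be the coordinate on the one-parameter subgroup $\ell_G$. The right side of \eqref{eq:rec} is the absolutely convergent integral of $-x^\beta\,r\partial_re^{-F}$. Since $x^\beta$ does not depend on $r$, integration over $r$ leaves $x^\beta\exp(-\sum_{m\in G}c_mx^m)$.
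\end{proof}

\section{Construction of cycles}\label{sc:cycles}

For non-degenerate $a$, the hypersurface $Z_a\subset Y$ defined by $\sum_ma_mz^m$ is smooth and transversal to the strata of $D$. The triples $(Y,D,Z_a)$ therefore form a locally trivial family. By Lemma~\ref{lm:ode}(1), the transports in the introduction are defined for small $t$.

\subsection{Generators of the relative homology}

\begin{proposition}\label{pr:gen}
Let $r\in\bR_{>0}^A$, and suppose that all points of the torus $\{a\mid|a_m|=r_m\text{ for all }m\}$ are non-degenerate. Then $H_n(Y\setminus Z_r,D\setminus Z_r;\bZ)$ is generated by the transports of $Q$ along loops in this torus.
\end{proposition}

The locus $Q$ is a manifold with corners homeomorphic to an $n$-ball. The functions $\rho_m(z):=r_mz^m/\sum_{m'}r_{m'}z^{m'}$ extend to $Q$. For $S\subset A$, we put
\[
O_S:=\Big\{z\in Q\ \Big|\ \sum_{m\in S}\rho_m(z)<\sum_{m\notin S}\rho_m(z)\Big\},\qquad\partial O_S:=O_S\cap\partial Q.
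\]

\begin{lemma}\label{lm:van}
If $S\ne\emptyset$, then $H_i(O_S,\partial O_S;\bZ)=0$ for $i\le n-|S|$.
\end{lemma}

\begin{proof}
Let $W:=Q\setminus O_S$. The polynomial $\sum_{m\in S}r_mz^m-\sum_{m\notin S}r_mz^m$ is non-degenerate, so its zero set is transversal to the faces of $Q$. Hence $W$ is a compact manifold with corners, and is homotopy equivalent to its interior $W^\circ$. By Lefschetz duality, $H_i(O_S,\partial O_S)\cong H^{n-i}(Q,W)$. This vanishes for $i<n$ if $W$ is empty. Otherwise we have to show that $\widetilde H^j(W^\circ)=0$ for $j\ge|S|-1$.

In logarithmic coordinates, $W^\circ$ is the open subset of $N_\bR$ given by
\[
\sum_{m\notin S}r_me^{\langle m-m_0,u\rangle}<\sum_{m\in S}r_me^{\langle m-m_0,u\rangle},
\]
where $m_0\in S$ is fixed. Consider the linear map $p(u):=(\langle m-m_0,u\rangle)_{m\in S\setminus\{m_0\}}$. On a fiber of $p$, the right side is constant and the left side is convex. Thus $W^\circ\to p(W^\circ)$ has convex fibers. It has a section by a partition of unity, and so it is a homotopy equivalence. Finally, $p(W^\circ)$ is a non-empty open subset of a vector space of dimension at most $|S|-1$. Its reduced cohomology vanishes in degrees $\ge|S|-1$.
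\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:gen}]
Pull the family of pairs $(Y\setminus Z_a,D\setminus Z_a)$ back to $\bR^A$ by $a_m=r_me^{\ii\theta_m}$. The total space has the homology of the fiber over $\theta=0$. The copies of $Q$ in the fibers over $2\pi\bZ^A$ correspond to the transports along loops, so we must show that these copies generate.

By excision, we may replace $(Y,D)$ by its real oriented blow-up $(Q,\partial Q)\times\Hom(M,\bR/2\pi\bZ)$. The total space is then defined by $\sum_m\rho_m(z)e^{\ii(\theta_m+\psi(m))}\ne0$. Adding one more angle, we consider
\[
\cW:=\Big\{(\theta,\psi,z)\in\bR^A\times\Hom(L,\bR/2\pi\bZ)\times Q\ \Big|\ \sum_m\rho_m(z)\cos\theta'_m>0\Big\},\qquad\theta'_m:=\theta_m+\psi(m).
\]
This is a bundle of open intervals over the total space. It therefore suffices to show that $H_n(\cW,\partial\cW)$ is generated by the classes of $\{(\theta,0)\}\times Q$ with $\theta\in2\pi\bZ^A$. Here and below, $\partial$ denotes the part over $\partial Q$.

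Let $\cW_S\subset\cW$ be the locus where $\theta'_m=\pi$ in $\bR/2\pi\bZ$ exactly for $m\in S$. The union $\cW^j$ of the $\cW_S$ with $|S|\le j$ is open, and the $\cW_S$ with $|S|=j$ are disjoint closed subsets of $\cW^j$. Moving the $\theta_m$ with $m\in S$ does not decrease any $\cos\theta_m'$. Hence $\cW_S$ has a neighborhood $\cW_S\times(-\pi/2,\pi/2)^S$ in $\cW^j$. Excision and the K\"unneth formula give
\begin{equation}\label{eq:thom}
H_n(\cW^j,\cW^{j-1}\cup\partial\cW^j)\cong\bigoplus_{|S|=j}H_{n-j}(\cW_S,\partial\cW_S).
\end{equation}
For $m\notin S$, we can move $\theta_m$ so as to shrink $\theta'_m\in(-\pi,\pi)$ linearly to $0$, and this again does not decrease the cosines. So $(\cW_S,\partial\cW_S)$ deformation retracts onto $B_S\times(O_S,\partial O_S)$, where $B_S$ is the set of $(\theta,\psi)$ with $\theta'_m=\pi$ for $m\in S$ and $\theta'_m=0$ for $m\notin S$.

By Lemma~\ref{lm:van}, the group \eqref{eq:thom} vanishes for every $j\ge1$. The exact sequences of the triples now show that
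\[
H_n(\cW^0,\partial\cW^0)=H_0(B_\emptyset)\otimes H_n(Q,\partial Q)\longrightarrow H_n(\cW,\partial\cW)
\]
is surjective. The projection $(\theta,\psi)\mapsto\psi$ makes $B_\emptyset$ a covering of a connected torus. Every component of $B_\emptyset$ thus contains a point with $\psi=0$, and at such a point $\theta\in2\pi\bZ^A$.
\end{proof}

\subsection{Sphere cycles}

We use the notation of Corollary~\ref{cr:sphere}. In logarithmic coordinates, the region of $Q$ where $\sum_mc_m^0t^{\lambda_m}z^m\le0$ is convex. It is compact because $w\in\Int\Delta$, and it has interior points for small $t$ because $\{w\}$ is a cell. Its boundary is therefore a sphere. The paths $\xi_\pm$ exist because removing a complex hypersurface does not disconnect a convex open set.

\begin{lemma}\label{lm:sphere}
We have $\Tube(C_t^w)=R_t^{\xi_-\xi}-R_t^{\xi_+\xi}$ in $\mathcal H_t$. If $w\notin\tau$, then $\Gamma_\tau^w=0$.
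\end{lemma}

\begin{proof}
It suffices to prove both statements at $c^0$. If all coefficients lie in the upper half-plane, or all in the lower half-plane, the hypersurface misses $Q$. So the transport of $Q$ along $\xi_\pm$ remains $Q$ until the end point.

Put $h:=\sum_mc^0_mt^{\lambda_m}z^m/\sum_mt^{\lambda_m}z^m$. We may take the last part of $\xi_\pm$ to be the family of hypersurfaces $h=\mp\ii b$ with $b\to+0$. Near the sphere, $h$ is a normal coordinate. The transport along $\xi_-$ is $Q$ pushed below $h=0$ in the $h$-plane, and the one along $\xi_+$ is $Q$ pushed above it. Their difference is the counterclockwise tube.

Along $\xi_\pm$, the function $\Gamma_\tau$ is given by the analogue of \eqref{eq:euler} with the principal branch of the power. If $w\notin\tau$, the coefficients indexed by $\tau$ are positive at $c^0$. Both continuations then equal the integral \eqref{eq:gamma} near $c^0$.
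\end{proof}

\section{Proof of Theorem~\ref{th:1}}\label{sc:pf1}

We begin with (1). Choose $r\in\bR_{>0}^A$ such that one monomial of the Laurent polynomial defining $U$ is larger in absolute value at $r$ than the sum of the absolute values of the others. Then the torus $\{|c_m|=r_m\}$ lies in $U$. By Lemma~\ref{lm:ode}(1) and compactness, Proposition~\ref{pr:gen} applies to $rt^\lambda$ for all small $t$. Join $r$ to $c$ by a fixed path in $U$. The loops in the torus followed by this path give generators of $\mathcal H_t$. Finitely many of them suffice for all small $t$, since the $\mathcal H_t$ are finitely generated and form a local system. This proves (1).

For (2), fix $\xi$. Let $q(s)$ be the product of the linear forms $\ell_G(s)$ over the facets $G$ of all $\cC_P$, with proportional forms counted once. We restrict $s$ to a small ball on which all $|\ell_G(s)|<1$. By Lemma~\ref{lm:mellin}, $q(s)t^{\lambda_P(s)}y_\alpha^P$ is a formal power series in $t$ whose coefficients are holomorphic in $(c,s)$. Its constant term is $q(s)\Gamma_P^\xi(c;\alpha+s)$ if $\alpha\in\cC_P$, and zero otherwise.

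\begin{lemma}\label{lm:conv}
The family $(y^P_\alpha)_{\alpha\in\Lambda}$ is a solution. For each $\alpha$, there is $t_0>0$ such that $q(s)t^{\lambda_P(s)}y_\alpha^P$ converges for $|t|<t_0$, locally uniformly for small $s$ and for $c$ near the path $\xi$.
\end{lemma}

\begin{proof}
Put $a=ct^\lambda$. By homogeneity, $\Gamma_P(a;\beta)=t^{-\lambda_P(\beta)}\Gamma_P(c;\beta)$. Hence $y_\alpha^P=t^{\varphi(\alpha)}J(a;\alpha+s)$, where
\[
J(a;\beta):=\sum_k\prod_{m\notin P}\frac{(-a_m)^{k_m}}{k_m!}\cdot\Gamma_P\Big(a;\beta+\sum_{m\notin P}k_mm\Big).
\]
The series $J$ satisfies the first relation of \eqref{eq:cont}, by the same relation for $\Gamma_P$ if $m\in P$ and by a shift of $k$ if $m\notin P$. The operator $-\sum_{m\in P}\nu(m)a_m\partial_{a_m}$ multiplies the $k$-th term by $\nu(\beta+\sum k_mm)$. The corresponding sum over $m\notin P$ multiplies it by $-\nu(\sum k_mm)$. So $J$ also satisfies the second relation, and $(y_\alpha^P)$ is a formal solution.

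Apply Lemma~\ref{lm:ode}(2) near a point of the path. Write $B=\sum_iB^{(i)}t^i$ and $q(s)t^{\lambda_P(s)}\by^P=\sum_j\by^{(j)}t^j$. Then $\|B^{(i)}\|\le Kt_1^{-i}$ for some constants $K,t_1>0$, and
\[
\big(j-\lambda_P(s)-B^{(0)}\big)\by^{(j)}=\sum_{i\ge1}B^{(i)}\by^{(j-i)}.
\]
For large $j$, the matrix on the left has an inverse of norm at most $1/K$, uniformly in $(c,s)$. By induction, $\|\by^{(j)}\|\le K'(2/t_1)^j$ with a locally uniform constant $K'$. Finitely many such neighborhoods cover the path.
\end{proof}

\begin{proposition}\label{pr:pos}
For $c$ near the starting point of $\xi$, small $s$ and small $t>0$, we have
\[
t^{\varphi(\alpha)}I(ct^\lambda;\alpha+s)=\sum_Py_\alpha^P(c,t,s)\qquad(\alpha\in\Lambda).
\]
\end{proposition}

\begin{proof}
By the identity theorem, we may assume that $c$ is positive, that $s$ is purely imaginary, that $q(s)\ne0$, and that the numbers $\lambda_P(s)$ are distinct. Then $|t^{\lambda_P(s)}|=1$. The differences $g_\alpha$ of the two sides form a solution. In the following estimates, the constants may depend on $\alpha$.

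\emph{Step 1: $g_\alpha=O(t^{-1/2})$.} The $y^P_\alpha$ are bounded. For real $\beta\in\Int\cC_P$, dropping the terms outside $P$ gives $I(ct^\lambda;\beta)\le t^{-\varphi(\beta)}\Gamma_P(c;\beta)$. Choose a small $\alpha'\in L_\bR$ such that both $\alpha\pm\alpha'$ lie in the interiors of maximal cones. The inequality $2|x^{\alpha+s}|\le x^{\alpha+\alpha'}+x^{\alpha-\alpha'}$ and the continuity of $\varphi$ give the estimate.

\emph{Step 2: $g_\alpha\to0$ as $t\to+0$.} We use descending induction on $\dim\tau(\alpha)$. Suppose first that $\alpha\in\Int\cC_P$. Rescaling $x$ by $t^{-\lambda_P}$, we get
\[
t^{\lambda_P(\alpha+s)}I(ct^\lambda;\alpha+s)=\int\exp\Big(-\sum_mc_mt^{\lambda_m-\lambda_P(m)}x^m\Big)x^{\alpha+s}\frac{dx}x\longrightarrow\Gamma_P(c;\alpha+s)
\]
by dominated convergence. The function $t^{\lambda_P(s)}y_\alpha^P$ has the same limit, and $y^{P'}_\alpha=O(t)$ for $P'\ne P$. Hence $g_\alpha\to0$.

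Otherwise $\alpha$, being interior to $\cC$, lies in two distinct cones $\cC_P$ and $\cC_{P'}$. Subtracting the two equations \eqref{eq:c}, we write $(\lambda_P(s)-\lambda_{P'}(s))g_\alpha$ as a linear combination of terms $t^{\eta(\alpha,m)}g_{\alpha+m}$ with $m\notin\tau(\alpha)$. Those with $\eta(\alpha,m)\ge1$ tend to zero by Step 1. The others tend to zero by \eqref{eq:up} and the induction hypothesis.

\emph{Step 3: if $b\ge-1/2$ and all $g_\alpha$ are $O(t^b)$, then all are $O(t^{b+1})$.} Again we use descending induction on $\dim\tau(\alpha)$. Choose $P$ with $\alpha\in\cC_P$. By \eqref{eq:up}, the right side of \eqref{eq:c} for $g$ is $O(t^{b+1})$. Hence $t\partial_t(t^{\lambda_P(s)}g_\alpha)=O(t^{b+1})$. Integrating from $0$ and using Step 2 gives the claim.

Thus $g_\alpha=O(t^b)$ for every $b$. By Lemma~\ref{lm:ode}(2), the vector $\mathbf g=(g_\alpha)_{\deg\alpha\le l}$ satisfies $t\partial_t\mathbf g=B\mathbf g$ with $\|B\|\le K$. Therefore $\|\mathbf g(t_1)\|\le(t_1/t)^K\|\mathbf g(t)\|$ for $0<t<t_1$ and small $t_1$. Letting $t\to+0$, we get $\mathbf g=0$.
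\end{proof}

Fix a small $t>0$. By Lemma~\ref{lm:conv}, the function $q(s)\sum_Py_\beta^P$ is holomorphic in $(c,s)$ along $\xi$. By Proposition~\ref{pr:pos}, it vanishes on $\{q=0\}$ for $c$ near the starting point, and hence along the whole path. So $\sum_Py^P_\beta$ is holomorphic along $\xi$ for all small $s$.

By \eqref{eq:euler}, its value at $s=0$ is the period over $Q$ near the starting point. The period over the transported class is holomorphic in $c$, because locally the class is represented by a fixed relative cycle. The two functions therefore agree along $\xi$. Evaluating at $c(t)$ proves (2). \qed

\section{Proof of Theorem~\ref{th:2}}\label{sc:pf2}

Fix $\beta\in\Lambda$ and $\xi$. All cells in this section contain $\tau(\beta)$. For cells $\rho\subset\tau$, let
\[
K_{\rho,\tau}:=\{u\in(L_\tau^\vee)_\bR\mid u\ge0\text{ on }\tau,\ u=0\text{ on }\rho\},\qquad E_{\rho,\tau}(s):=\int_{K_{\rho,\tau}}e^{-u(s)}\,du,
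\]
where $du$ is the lattice measure on the span of the cone. In particular $E_{\tau,\tau}=1$.

The rays of $K_{\rho,\tau}$ are generated by the $\ell_G$ for the facets $G\supset\rho$ of $\tau$. Triangulating the cone without new rays, we see that $E_{\rho,\tau}$ is a rational function on $L_\tau\otimes\bC$ with at most simple poles along these $\ell_G=0$, and no other poles. The simplicial cones containing $\ell_G$ project to a triangulation of $K_{\rho,G}$. Hence
\begin{equation}\label{eq:resE}
\ell_G(s)E_{\rho,\tau}(s)\big|_{\ell_G(s)=0}=E_{\rho,G}(s)\qquad(\rho\subset G).
\end{equation}
Let $\pr_\rho$ be the orthogonal projection onto $L_\rho\otimes\bC$. We define meromorphic germs $\mu_\tau$ at $0\in L_\tau\otimes\bC$ recursively by
\begin{equation}\label{eq:mu}
\Gamma_\tau^\xi(c;\beta+s)=\sum_{\tau(\beta)\subset\rho\subset\tau}\mu_\rho(\pr_\rho s)\,E_{\rho,\tau}(s).
\end{equation}

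\begin{lemma}
Each $\mu_\tau$ is holomorphic at $0$.
\end{lemma}

\begin{proof}
Assume this for the proper faces of $\tau$ containing $\tau(\beta)$. We have $\ell_G(\beta)=0$ if $G\supset\tau(\beta)$, and $\ell_G(\beta)>0$ otherwise. By Lemma~\ref{lm:mellin}, $\mu_\tau$ has at most simple poles near $0$, and only along $\ell_G=0$ for $G\supset\tau(\beta)$. By \eqref{eq:res} and \eqref{eq:resE}, the residue along such a hyperplane is
\[
\Gamma_G^\xi(c;\beta+s)-\sum_{\tau(\beta)\subset\rho\subset G}\mu_\rho(\pr_\rho s)E_{\rho,G}(s).
\]
This vanishes by \eqref{eq:mu} for $G$.
\end{proof}

We set $\mu^\xi_{\tau,\beta}:=\mu_\tau(0)$. The last two assertions of Theorem~\ref{th:2} are clear from \eqref{eq:mu}.

Put $T=-\log t$. The polyhedron $\nabla_\rho$ is bounded, since $\cC_\rho$ contains the interior point $\beta$ of $\cC$. Its vertices are the $\lambda_P$ with $P\supset\rho$, and its tangent cone at $\lambda_P$ is $-K_{\rho,P}$. Brion's formula \cite{Bri} states that the integral of an exponential over a polytope is the sum of the meromorphically continued integrals over the tangent cones at its vertices. Together with \eqref{eq:mu}, it gives
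\begin{equation}\label{eq:brion}
\sum_{P\supset\tau(\beta)}t^{-\lambda_P(s)}\Gamma_P^\xi(c;\beta+s)
=\sum_\rho\mu_\rho(\pr_\rho s)\sum_{P\supset\rho}e^{T\lambda_P(s)}E_{\rho,P}(s)
=\sum_\rho\mu_\rho(\pr_\rho s)\int_{T\nabla_\rho}e^{u(s)}\,du.
\end{equation}
This is holomorphic on a neighborhood of $s=0$ independent of $t$. Its value at $0$ is the sum in \eqref{eq:local}.

It remains to estimate the error. Choose a small $s_0$ with $q(s_0)\ne0$, and consider the circle $s=\zeta s_0$, $|\zeta|=1$. By Lemma~\ref{lm:conv} and the description of the constant terms before it, there is $\epsilon>0$, independent of $s_0$, such that
\[
t^{\lambda_P(s)}y_\beta^P(c(t),t,s)=
\begin{cases}\Gamma_P^\xi(c;\beta+s)+O(t^{2\epsilon})&P\supset\tau(\beta),\\ O(t^{2\epsilon})&\text{otherwise}\end{cases}
\]
uniformly on the circle. We take $s_0$ so small that $|\lambda_P(s_0)|\le\epsilon$ for all $P$. Then $\sum_Py^P_\beta$ differs from \eqref{eq:brion} by $O(t^\epsilon)$ on the circle. Both functions are holomorphic on the disk $|\zeta|\le1$, so the same estimate holds at $s=0$. Theorem~\ref{th:1}(2) now gives \eqref{eq:vertex} and \eqref{eq:local}. \qed

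\begin{proof}[Proof of Corollary~\ref{cr:sphere}]
The formulas \eqref{eq:series} and \eqref{eq:mu} are linear in the functions $\Gamma_\tau^\xi$. Hence Lemma~\ref{lm:sphere} gives the first statement, and shows that $\mu^w_{\tau,\beta}=0$ if $w\notin\tau$. The last formula follows from $\int_{V_\tau}e^{T\omega^w}=\vol(\nabla_\tau)T^{\dim\nabla_\tau}$.
\end{proof}

\section{Triangulations and complete intersections}\label{sc:special}

\subsection{Triangulations}

Suppose that all cells are affinely independent. Write $\beta=\sum_mp_mm$, with rational $p_m>0$ for $m\in\tau(\beta)$ and $p_m=0$ otherwise. Let $A_w$ be the set of $m\neq w$ such that $\{w,m\}$ is a cell. We regard $Y_w$ as the toric orbifold with ray vectors $m-w$, $m\in A_w$. Let $D_m$ be its toric divisors and $\sigma:=\sum_mD_m$. Then $\omega^w=\sum_m(\lambda_m-\lambda_w)D_m$. The logarithms of $-c_w$ and of $c_m$, $m\ne w$, are continued along $\xi$ from their real values at $c^0$.

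\begin{corollary}
If $\tau(\beta)\cup\{w\}$ is a cell, then
\[
\int_{C_t^w}\Omega_t^\beta=(-c_w)^{-p_w}\prod_{m\ne w}c_m^{-p_m}\int_{Y_w}t^{-\omega^w}\prod_{m\in A_w}\Big(-\frac{c_m}{c_w}\Big)^{-D_m}\frac{\prod_{m\in A_w}D_m\Gamma(p_m+D_m)}{\Gamma(1-p_w+\sigma)}+O(t^\epsilon),
\]
where $x\Gamma(x)$ is read as $\Gamma(1+x)$. Otherwise the period is $O(t^\epsilon)$.
\end{corollary}

\begin{proof}
Let $i_P$ be the index in $L$ of the lattice generated by $P$. Taking the $x^m$, $m\in P$, as variables in \eqref{eq:gamma}, we get $\Gamma_P(c;\sum_mb_mm)=i_P^{-1}\prod_{m\in P}\Gamma(b_m)c_m^{-b_m}$. Along $\xi_\pm$ the argument of $c_w$ goes to $\pm\pi$, and the other arguments return to $0$. By the reflection formula, for $w\in P$ we have
\[
\Gamma_P^w\Big(c;\sum_mb_mm\Big)=\frac{(-c_w)^{-b_w}}{i_P\,\Gamma(1-b_w)}\prod_{m\in P\setminus\{w\}}\Gamma(b_m)c_m^{-b_m}.
\]
In \eqref{eq:vertex}, restrict $s$ to $M_\bC$ and write $s=\sum_{m\in P\setminus\{w\}}s_m(m-w)$. Then $b_m=p_m+s_m$ and $b_w=p_w-\sum_ms_m$. At the fixed point of $Y_w$ given by $P$, the equivariant class $D_m$ restricts to $s_m$ for $m\in P$, and to $0$ otherwise. So the term of $P$ is the restriction of the asserted integrand divided by $i_P\prod_ms_m$. The integrand vanishes at the fixed points with $P\not\supset\tau(\beta)$. The localization formula gives the result.
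\end{proof}

For a unimodular triangulation, the $p_m$ are integers, and the last fraction is $E_{v,w}\widehat\Gamma_w$ in the notation of \cite{Y1}. The form used there is $\omega_t^\beta\prod_mc_m(t)^{p_m}/(l-1)!$. We thus recover \cite[Theorem~1.2]{Y1}, whose factor $(-1)^d$ comes from the orientation chosen there.

\subsection{Complete intersections}

Let $f_1,\dots,f_k$ have Newton polytopes $\Delta_1,\dots,\Delta_k$ whose sum has dimension $n$, and let the fan of $Y$ refine all their normal fans. Suppose that the Cayley polynomial $f=\sum_iy_if_i$, with $y_1=1$, satisfies Condition~\ref{cd}. It defines a hypersurface in a toric $\mathbb P^{k-1}$-bundle over $Y$.

Let $\delta$ be an $n$-cycle in $Y$ avoiding the hypersurfaces defined by the $f_{i,t}$, for example the iterated tube over a cycle in their intersection. The points $(z,[b_1/f_{1,t}(z):\dots:b_k/f_{k,t}(z)])$, with $z\in\delta$, $b_i\ge0$ and $\sum_ib_i=1$, form a relative cycle $\delta'$ for $f_t$. Let $l_i\ge1$ and $v\in M\cap\Int(\sum_il_i\Delta_i)$, and let $\beta$ correspond to the monomial $z^v\prod_iy_i^{l_i}$ in degree $\sum_il_i$. Dirichlet's integral over the simplex gives
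\[
\int_{\delta'}\omega_t^\beta=\pm t^{\varphi(\beta)}\prod_i(l_i-1)!\int_\delta\frac{z^v}{\prod_if_{i,t}^{\,l_i}}\bigwedge_j\frac{dz_j}{z_j}.
\]
Hence Theorems~\ref{th:1} and~\ref{th:2} also give these periods of the complete intersection, for an arbitrary mixed subdivision.

\section{Example}\label{sc:ex}

Let $d=3$ and $0<\kappa<1$, and consider
\[
f_t=-1+t\sum_{i=1}^4(z_i+z_i^{-1})+\kappa t^2(z_1+z_1^{-1})(z_2+z_2^{-1}).
\]
There are $16$ maximal cells, one in each orthant, and none is a simplex. In the variables $x_i=z_i^{\pm1}$, each has the initial form $-1+x_1+\dots+x_4+\kappa x_1x_2$. Condition~\ref{cd} holds, since $\kappa\ne-1$. We take $w=0$, $\beta=(0,1)$ and the constant path at $c^0=c$.

Let $P$ be the cell in the positive orthant, and put $s=(s_1,\dots,s_4,0)$ and $\sigma=\sum_is_i$. In \eqref{eq:gamma}, all variables except $x_1$ can be integrated out with gamma functions. Taking the difference of the two boundary values in $c_w$, we get
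\[
\Gamma_P^w(c;\beta+s)=\frac{\Gamma(s_2)\Gamma(s_3)\Gamma(s_4)}{\Gamma(\sigma-s_1)}\int_0^1\frac{x^{s_1-1}(1-x)^{\sigma-s_1-1}}{(1+\kappa x)^{s_2}}\,dx
=\frac{\prod_i\Gamma(s_i)}{\Gamma(\sigma)}\,{}_2F_1(s_1,s_2;\sigma;-\kappa).
\]
The other cells are obtained by changing the signs of the $s_i$. Put $T=-\log t$. By \eqref{eq:vertex}, the principal part of the period is $16$ times the coefficient of $s_1s_2s_3s_4$ in
\[
e^{T\sigma}\frac{\prod_i\Gamma(1+s_i)}{\Gamma(1+\sigma)}\Big(\sigma+s_1s_2\sum_{k\ge1}\frac{(-\kappa)^k}k\prod_{j=1}^{k-1}\frac{(1+s_1/j)(1+s_2/j)}{1+\sigma/j}\Big).
\]
With $b=\log(1+\kappa)$, this gives
\begin{align*}
\int_{C_t^0}\Omega_t^\beta={}&64T^3-16bT^2-\big(192\zeta(2)+16b^2\big)T\\
&+128\zeta(3)+16\zeta(2)b-\frac{16}3b^3+32\sum_{k>j\ge1}\frac{(-\kappa)^k}{kj^2}+O(t^\epsilon).
\end{align*}
At $\kappa=0$, this is the gamma class formula for an anticanonical hypersurface in $(\mathbb P^1)^4$.

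\begin{remark}\label{rm:sharp}
Condition~\ref{cd} cannot be dropped. For $j\ge1$, the polynomials $f_t=z_1+z_1^{-1}+z_2+z_2^{-1}-4+t^j$ all have the same valuations and the same leading coefficients, and they are non-degenerate for small $t>0$. Their common initial form is singular at $(1,1)$. Near this point, $f_t=u_1^2+u_2^2+t^j+O(|u|^4)$ with $u_i=\log z_i$. Hence $\int_Q\omega_t^{(0,1)}=-j\pi\log t+O(1)$, which depends on $j$.
\end{remark}

\section{Limit Hodge structure}\label{sc:hodge}

\begin{proof}[Proof of Corollary~\ref{cr:hodge}]
We first recall the Hodge filtration for $t\ne0$. The group $H=H^n(Y\setminus Z_t,D\setminus Z_t;\bC)$ is computed by the complex $\Omega_Y^\bullet(\log D)(-D)(*Z_t)$. As $Z_t$ is smooth and transversal to $D$, the Hodge filtration is the filtration by the order of the pole along $Z_t$ (cf.\ \cite[II.3.13]{Del}). The bundles $\Omega^i_Y(\log D)$ are trivial, and $\mathcal O_Y(jZ_t-D)$ has no higher cohomology for $j\ge1$ by the Kawamata--Viehweg theorem. Hence $F^pH$ is spanned by the $\omega_t^\beta$ with $\deg\beta\le n+1-p$. Moreover, $H$ is dual to $H^n(N_{\bC^*},Z_t\cap N_{\bC^*})$, which has dimension $n!\vol(\Delta)$ (cf.\ \cite{Bat}).

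At $t=0$, the space $\cM(\Lambda)$ is the interior ideal of the deformed semigroup ring of the subdivision. It is a Cohen--Macaulay module of dimension $n+1$ \cite{BM}. By Lemma~\ref{lm:finite}, the $X_\nu$ span a linear system of parameters, so $\cM(\Lambda)/\sum_\nu X_\nu\cM(\Lambda)$ has dimension $n!\vol(\Delta)$. Choose $\mathcal B\subset\Lambda$ such that the $e_b$, $b\in\mathcal B$, form a basis of this quotient.

By Theorem~\ref{th:1}, the periods of any flat family of classes in $\mathcal H_t$ are obtained from a solution with $s=0$ by setting $c=c(t)$. By \eqref{eq:a} and induction on the degree, each class $\omega_t^\alpha$ is a combination of the $\omega_t^b$ with $b\in\mathcal B$ and $\deg b\le\deg\alpha$, with coefficients holomorphic at $t=0$. Comparing dimensions, we see that the $\omega_t^b$ form a basis of $H$ adapted to $F$ for small $t\ne0$. Their period matrix $\Phi(t)$ is invertible. By \eqref{eq:b}, it satisfies $t\Phi'=B(t)\Phi$ with $B$ holomorphic at $0$.

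By \eqref{eq:c} and \eqref{eq:up}, $t\frac d{dt}y_\alpha$ is a combination of terms $y_{\alpha'}$ with $\dim\tau(\alpha')>\dim\tau(\alpha)$ and of terms whose coefficients are divisible by $t$. Iterating, we get $(t\frac d{dt})^{n+1}\Phi=tB_1(t)\Phi$ with $B_1$ holomorphic at $0$. Hence $B(0)^{n+1}=0$. The normal form at a singularity of the first kind with nilpotent residue is
\[
\Phi(t)=G(t)\,t^{B(0)}\,\Phi_0,
\]
where $G$ is holomorphic, $G(0)$ is the identity, and $\Phi_0$ is constant and invertible.

It follows that the monodromy is unipotent and that the $\omega_t^b$ form a frame of the canonical extension. Comparison with Theorem~\ref{th:2} shows that the rows of $e^{-TB(0)}\Phi_0$ are the $\Pi_b(T)$. This gives the formula for the monodromy. It also shows that the $\Pi_b(0)$ form a basis of $H$, in which $\Pi_b(0)$ is the limit of $\omega_t^b$. Since the frame is adapted to $F$, we obtain the formula for $F^p_\infty H$.

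Finally, the dual of the tube map is a morphism $H\to H^d(Z_t,\bC)(-1)$ of admissible variations of mixed Hodge structure, and its image is the residual part. It induces a morphism of the limit mixed Hodge structures \cite[Chapter~14]{PS}, which is strict for the Hodge filtrations. This proves the last assertion.
\end{proof}

\end{document}
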